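\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{Good toric codes on grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study codes obtained by evaluating monomials on a grid $A^n$ in the torus over a fixed finite field, as $n\to\infty$. On the whole torus such codes are asymptotically bad. We show that many other grids carry good families of every rate below one: $\{x,y\}^n$ exactly when $y\neq-x$, powers of geometric progressions covering more than a quarter of $\F_q^*$, and $(\F_q\setminus\{0,1\})^n$ when $q-1$ is an odd prime. Over a large fixed field, random monomials on a power of a short progression give a code that attains the Gilbert--Varshamov bound together with its dual.
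\end{abstract}

\maketitle

\section*{Introduction}

The construction of Tsfasman and Vl\u adu\c t \cite{TV} attaches a linear code $\cC(X,L,S)$ to a variety $X$ over $\F_q$, a line bundle $L$, and a set $S$ of rational points. For the toric variety of a lattice polytope the sections of $L$ are spanned by monomials, and the choice $S=(\F_q^*)^n$ gives the toric codes of Hansen \cite{Ha}.

Soprunov and Soprunova \cite{SoSo} found the minimum distance for polytopes built from products and pyramids. They asked for a \emph{good} family of toric codes, one in which $q$ is fixed, the dimension $n$ grows, and the rate and the relative minimum distance stay bounded away from zero. Dolorfino, Horch, Jabbusch and Martinez \cite{DHJM} conjectured that there is none, and Bell, Monahan, Satriano, Situ and Xie \cite{BMSSX} proved this.

So a good family needs a different set $S$. An unrestricted $S$ makes the problem trivial, since every linear code comes from a set of points in a projective space, up to repeated and zero coordinates. The standard choice that keeps the product structure of the torus is a grid $S=A^n$. It gives the monomial-Cartesian codes of L\'opez, Matthews and Soprunov \cite{LMS}. Their minimum distance is known for polynomials of bounded degree \cite{LRV} and for sets of monomials closed under division \cite{CLMS}. To our knowledge, no good family was known on any grid over a fixed field.

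In this paper we prove that good families on grids exist over every field with $q\geq4$ elements, and that their rate can be any number below one (Theorem~\ref{T:good}). The grid can be close to the torus. Over $\F_8$, for example, there is no good family on $(\F_8^*)^n$, but there is one as soon as the value $1$ is removed from each factor. For two-point sets $A$ we determine exactly when a good family exists. We also show that, for a given rate and a large enough fixed field, these codes and their duals attain the Gilbert--Varshamov bound (Theorem~\ref{T:GV}). All our codes have the form $\cC(X_P,L_P,S)$ for a lattice polytope $P$ (Corollary~\ref{C:polytope}).

The monomials are chosen at random, and the difficulty lies with polynomials that have few terms. If such a polynomial has small weight, then either its monomials have small rank on a large part of the grid, or its zeroes nearly determine most of its exponents. Both events are very unlikely. The slicing in Lemma~\ref{L:block} is in the spirit of \cite{SoSo}. The step-by-step estimate of a rank follows Ben-Eliezer, Hod and Lovett \cite{BHL}; for random rank one tensors see \cite{BHHKK, Ra}. We combine it with the greedy selection of Kleitman and Winston \cite{KW} and the untouched minor argument from matrix rigidity. Reading exponents from shifted evaluations is the idea of Prony's method. We also use a theorem of Cohen and Moshkovitz \cite{CM} and the Kneser theorem of Mirandola and Z\'emor \cite{MZ}.

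Section~\ref{S:app} lists grids to which the theorems apply. Section~\ref{S:param} describes the limits of the results, and Section~\ref{S:ex} gives examples.

\section{Toric codes on grids}\label{S:toric}

Let $A\subseteq\F_q^*$ have $a\geq2$ elements. Put $N=a^n$, $K=\{0,\dots,q-2\}$ and $[n]=\{1,\dots,n\}$. For a family $E$ of exponents in $K^n$, let $\cC_E$ be the span of the monomials $x^e$, $e\in E$, as functions on $A^n$. This is a code of length $N$. The \emph{weight} $w(f)$ is the number of points of $A^n$ where $f\neq0$, and $d(\cC_E)$ is the least weight of a nonzero codeword. Note that the entries of an exponent may exceed $a-1$.

We write $\mu$ for the density of a subset of $A^n$ or $K^n$. Random elements are uniform and independent. We let $H_q$ be the $q$-ary entropy function, so at most $q^{H_q(\delta)N}$ vectors have weight at most $\delta N$, for $\delta\le 1-1/q$.

For $Y\subseteq A^n$, let $\rk(E,Y)$ be the dimension of the restriction of $\cC_E$ to $Y$. The \emph{closure} $\cl_E(Y)$ is the set of common zeroes of all codewords vanishing on $Y$. It shrinks as $E$ grows, and $\rk(E,\cl_E(Y))=\rk(E,Y)$.

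A set $L\subseteq K$ of exponents in one variable is \emph{balanced} if $\rk(L,Y)\geq|L|\mu(Y)$ for all $Y\subseteq A$. One-element sets are balanced, and so are sets whose monomials form a basis of $\F_q^A$.

\begin{Def}\label{D:index}
The set $A$ \emph{has index} $\kappa\geq1$ if the following hold.
\begin{enumerate}
\item For every chain $F_1\subset\dots\subset F_r$ of subsets of $K$ there are balanced sets $L_1\subseteq\dots\subseteq L_r$ with $L_i\subseteq F_i$ and $|L_i|\geq a\,\mu(F_i)^{1/\kappa}$.
\item There is a permutation $\sigma$ of $A$ such that each ratio $\sigma(x)/x$ has multiplicative order at least $a^\kappa$.
\end{enumerate}
\end{Def}

The simplest way to obtain an index is through the number
$$\omega=\omega(A)=\max_{0\neq h\in\F_q^A}\ \mu\Big\{e\in K\ \Big|\ \sum_{x\in A}h(x)x^e=0\Big\}.$$

\begin{Prop}\label{P:omega}
If $\omega\leq1/a$ then $A$ has index $\kappa=\log_a(1/\omega)$.
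\end{Prop}

\begin{proof}
Take one element of the first nonempty $F_i$. It suffices as long as $\mu(F_i)\leq\omega=a^{-\kappa}$. Once $\mu(F_i)>\omega$, the monomials of $F_i$ span $\F_q^A$, and we extend to a basis. For distinct $x,y\in A$, the equation $x^e=y^e$ shows that $y/x$ has order at least $1/\omega$. So any $\sigma$ without fixed points will do.
\end{proof}

We will use the following notation for a sequence $\be=(e_1,\dots,e_s)$ of exponents with entries $e_{il}$. For $X\subseteq[n]$ and $x\in A^X$ put
$$x^\be=\Big(\prod_{l\in X}x_l^{e_{il}}\Big)_{1\le i\le s}\in(\F_q^*)^s.$$
Vectors in $\F_q^s$ are multiplied coordinatewise, and $\langle\cdot,\cdot\rangle$ is the standard pairing. Ranks and closures \emph{at level $j$} refer to the exponents truncated to their first $j$ entries and to the grid $A^j$. Finally, $y^{(l)}$ is the point obtained from $y$ by applying $\sigma$ to its $l$-th coordinate.

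\section{Main Theorems}

\subsection{Rank on large subsets of the grid}

In this subsection $A$ has index $\kappa$. We first show that a large set of exponents has a small subset whose rank is large on every large part of the grid.

\begin{Lem}\label{L:block}
Let $F\subseteq K^n$ be nonempty and let $1/a\leq M\leq\max(1,N\mu(F)^{1/\kappa})$. Then there is $B\subseteq F$ with $|B|\leq aM$ such that
$$\rk(B,Y)\geq M\mu(Y)\quad\text{for all }Y\subseteq A^n.$$
\end{Lem}

\begin{proof}
If $M\leq1$, one element of $F$ suffices. This covers $n=0$, and we proceed by induction, with $M>1$.

For $e\in K$ let $F_e\subseteq K^{n-1}$ be the slice of $F$ with last entry $e$. Put $u(e)=\max(1,a^{n-1}\mu(F_e)^{1/\kappa})$ if $F_e\neq\varnothing$, and $u(e)=0$ otherwise. The sets $\{u>\tau\}$, for $\tau\geq0$, form a finite chain. Let $L_\tau$ be the corresponding balanced sets; note that $L_\tau=L_0$ for $\tau<1$. By Minkowski's inequality,
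$$\int_0^\infty|L_\tau|\,d\tau\geq a\int_0^\infty\mu\{u>\tau\}^{1/\kappa}d\tau\geq a\,(\E\,u^\kappa)^{1/\kappa}\geq N\mu(F)^{1/\kappa}\geq M.$$
Choose $\tau_0$ with $\int_0^{\tau_0}|L_\tau|\,d\tau=M$. Since $|L_\tau|\leq a$, we have $\tau_0\geq1/a$. For $e\in L_0$ let $M_e$ be the length of $\{\tau\leq\tau_0\mid e\in L_\tau\}$. Then $1/a\leq M_e\leq u(e)$ and $\sum M_e=M$. Induction, applied to $F_e$ and $M_e$, gives sets $B_e$. Put $B=\bigcup_e B_e\times\{e\}$, so that $|B|\leq aM$.

Order $L_0$ so that every $L_\tau$ is an initial segment. For $y\in A^{n-1}$ let $Y(y)\subseteq A$ be the fiber of $Y$ over $y$. Let $Y_e$ be the set of $y$ for which $x_n^e$, restricted to $Y(y)$, is not in the span of the earlier monomials. If $\sum_{e'\preceq e}f_{e'}(y)x_n^{e'}$ vanishes on $Y$, then $f_e$ vanishes on $Y_e$. Therefore
\begin{align*}
\rk(B,Y)&\geq\sum_e\rk(B_e,Y_e)\geq\sum_eM_e\mu(Y_e)=\int_0^{\tau_0}\sum_{e\in L_\tau}\mu(Y_e)\,d\tau\\
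&=\int_0^{\tau_0}\E_y\rk(L_\tau,Y(y))\,d\tau\geq M\mu(Y).\qedhere
\end{align*}
\end{proof}

In particular, every $F\subseteq K^n$ satisfies
\begin{equation}\label{e:flat}
\mu(F)\leq\big(\rk(F,A^n)/N\big)^\kappa.
\end{equation}

\begin{Prop}\label{P:rank}
Let $0<\zeta<1$, $\lambda=25a/\zeta^2$ and $r\geq0$. Suppose $6r/\zeta\leq a^{j_0}$ and $j_0\leq n$. For random $e_1,\dots,e_s\in K^n$, the probability that $\rk(\be,Y)\leq r$ for some $Y$ with $\mu(Y)\geq\zeta$ is at most
$$(4/\zeta)^s\,a^{-\kappa(n-j_0)(s-\lambda r)}.$$
\end{Prop}

\begin{proof}
We may assume that $s>\lambda r$ and, since monomials have no zeroes, that $r$ is a positive integer.

Suppose $Y$ exists, and draw a sequence $\Sigma$ of $r$ random points of $A^n$. While the closure of the points drawn has density below $\zeta/2$, the next point lies in $Y$ and outside the closure with probability at least $\zeta/2$. After $r$ such steps the closure would contain $Y$. So $\mu(\cl_\be(\Sigma))\geq\zeta/2$ with probability at least $(\zeta/2)^r$. Put $M=6r/\zeta$. It is now enough to show, for each fixed $\Sigma$, that
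\begin{equation}\label{e:closure}
\Pr\big[\mu(\cl_\be(\Sigma))\geq\zeta/2\big]\leq2^s(M/N)^{\kappa(s-\lambda r)}.
\end{equation}

Let $\gamma=\zeta/(4aM)$. Call an exponent \emph{active} for a set $J$ of exponents if adding it to $J$ increases $\rk(J,\Sigma)$ or lowers $\mu(\cl_J(\Sigma))$ by more than $\gamma$. We claim that if $\mu(\cl_J(\Sigma))\geq\zeta/2$, then the inactive exponents have density less than $(M/N)^\kappa$.

Otherwise Lemma~\ref{L:block} gives a set $B$ of at most $aM$ inactive exponents. For $e\in B$, the monomial $x^e$ agrees with a word of $\cC_J$ on $\Sigma$, and hence on $\cl_{J\cup\{e\}}(\Sigma)$. The intersection $Y'$ of these closures lies in $\cl_J(\Sigma)$ and has density at least $\zeta/2-aM\gamma=\zeta/4$. Thus
$$M\zeta/4\leq\rk(B,Y')\leq\rk(J,\Sigma)\leq r,$$
which is false.

Now start from $J=\varnothing$, reveal the $e_i$ in turn, and add the active ones to $J$. At most $r+1/\gamma\leq\lambda r$ of them are active. In the event in \eqref{e:closure} the claim applies at every step. A union bound over the set of inactive steps gives \eqref{e:closure}.
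\end{proof}

\subsection{Multipliers that nearly preserve a subspace}

We need two known results. The first is \cite[Theorem 1]{CM}. Let $q\geq3$, let $\psi$ be a nontrivial additive character, and let $T$ be a trilinear form over $\F_q$ with $\E\,\psi(T)=q^{-r}$. Then $T$ has slice rank at most $8.13\,r$. In particular, $T$ vanishes on a product of three subspaces whose codimensions add up to at most $9r$.

The second is \cite[Theorem 3.3]{MZ}. For subspaces $V_1,V_2\subseteq\F_q^s$, let $V=V_1V_2$ be the span of their coordinatewise products, and let $\St(V)=\{z\mid zV\subseteq V\}$. Then
\begin{equation}\label{e:kneser}
\dim V\geq\dim V_1+\dim V_2-\dim\St(V).
\end{equation}
This is trivial if a factor is zero. As a subalgebra of $\F_q^s$, the stabilizer $\St(V)$ is spanned by the indicators of the blocks of a partition of $[s]$.

For a subspace $U\subseteq\F_q^s$ put $\rho_U(z)=\dim\big((U+zU)/U\big)$. Note that $\rho_U(z-z')\leq\rho_U(z)+\rho_U(z')$.

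\begin{Prop}\label{P:stab}
Let $q\geq3$ and $0<\eps,\eps_3<1$. There is $0<\eps_4\leq\eps_3$ such that the following holds for all large $s$. For a subspace $U\subseteq\F_q^s$, a vector $\beta\in(\F_q^*)^s$ and a set $G\subseteq[s]$, let $\cZ(U,\beta,G)$ be the set of $z$ supported in $G$ with
$$\beta z\perp U\quad\text{and}\quad\rho_U(z)\leq\eps_4s.$$
If $|\cZ(U,\beta,G)|\geq q^{\eps s}$, then there are at least $\eps s/8$ nonzero vectors with disjoint supports in $G$, each support of size at most $8/\eps$, which as functionals on $U$ span a space of dimension at most $\eps_3s$.
\end{Prop}

\begin{proof}
Choose an integer $M$ so that $d=9(s/M+1)$ is at most $\min(\eps/20,\eps_3)s$ for large $s$, and put $\eps_4=\min(\eps/2M,\eps_3)$. Let $Z_0$ be the space of $z$ supported in $G$ with $\beta z\perp U$. For random $u_1,u_2,\ldots\in U$ let $Z_i=\{z\in Z_0\mid zu_1,\dots,zu_i\in U\}$. Then
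$$\Phi(i):=\E|Z_i|=\sum_{z\in Z_0}q^{-i\rho_U(z)}$$
lies between $q^{\eps s/2}$ and $q^s$ for $i\leq M$. So $\Phi(i+1)\geq q^{-s/M}\Phi(i)$ for some $i<M$. Since $\Phi(i+1)=\E\sum_{z\in Z_i}q^{-\rho_U(z)}$, some value $Z$ of $Z_i$ satisfies
$$\sum_{z\in Z}q^{-\rho_U(z)}\geq\tfrac12q^{-s/M}|Z|+\tfrac12q^{\eps s/2}.$$
Hence $\dim Z\geq\eps s/2-1$, and the form $T(z,u,\gamma)=\langle zu,\gamma\rangle$ on $Z\times U\times U^\perp$ has $\E\,\psi(T)\geq\frac12q^{-s/M}$. By \cite{CM} there are subspaces $Z'\subseteq Z$ and $U'\subseteq U\subseteq U''$ with
$$V:=Z'U'\subseteq U'',\qquad\dim Z/Z'\leq d,\qquad\dim U''/U'\leq d.$$

Let $G'\subseteq G$ be the support of $Z'$. The stabilizer of $V$ in $\F_q^{G'}$ partitions $G'$ into blocks $\Omega$, with $V=\bigoplus V_\Omega$. Let $G'_1$ be the union of the blocks with $V_\Omega=\F_q^\Omega$, and let $G'_2=G'\setminus G'_1$. Since $\F_q^{G'_1}\subseteq U''$, the space $U$ meets $\F_q^{G'_1}$ in codimension at most $d$. As $\beta Z'\perp U$, the projection $Z'|_{G'_1}$ has dimension at most $d$. Also $\dim V|_{G'_2}\leq\dim U'|_{G'_2}+d$. So \eqref{e:kneser}, applied on $G'_2$, shows that the number of blocks in $G'_2$ is at least
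$$\dim Z'|_{G'_2}-d\geq\dim Z-3d\geq\eps s/4.$$

At least $\eps s/8$ of these blocks have size at most $8/\eps$. In each of them pick a nonzero vector orthogonal to $V_\Omega$. Over an extension field $Z'$ contains a vector with no zero entry on $G'$, so $\dim V\geq\dim U'|_{G'}$. Thus $V$ has codimension at most $d$ in $U''|_{G'}$. Our vectors are supported in $G'$ and annihilate $V$, so their rank on $U$ is at most $d$.
\end{proof}

\subsection{Good families}

Two exponents \emph{differ} at a coordinate if the corresponding monomials in that variable are not proportional on $A$.

\begin{Lem}\label{L:isolate}
Let $W\subseteq[n]$ and $s\leq v$. Suppose $e_1$ differs from each of $e_2,\dots,e_s$ in at least $v$ coordinates of $W$. Then some linear functional on the functions on $A^W$ is nonzero on the $W$-part of $x^{e_1}$ and zero on the $W$-parts of the other monomials. Moreover, if $\alpha_1\neq0$ then $w(\sum\alpha_ix^{e_i})\geq a^{-v}N$.
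\end{Lem}

\begin{proof}
Choose distinct $l_2,\dots,l_s\in W$ such that $e_i$ differs from $e_1$ at $l_i$. In the variable $x_{l_i}$ take a functional that kills the factor of $x^{e_i}$ and not that of $x^{e_1}$. In the other variables evaluate at any point. The tensor product is the required functional. The same construction shows that $\sum\alpha_ix^{e_i}$ is not identically zero on any subgrid with free variables $x_{l_2},\dots,x_{l_s}$.
\end{proof}

The next proposition is the main estimate.

\begin{Prop}\label{P:sparse}
Let $A$ have index $\kappa>\kappa'>1$, and let $\eps_0>0$. There are $\delta>0$ and $C$ such that the following holds for $n,s\geq C$. Call $\be=(e_1,\dots,e_s)$ \emph{bad} if its members pairwise differ in at least $\eps_0n$ coordinates and $w(f)\leq\delta N$ for some $f=\sum\alpha_ix^{e_i}$ with $\alpha\in(\F_q^*)^s$. Then a random $\be$ is bad with probability at most
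$$N^C\,(Cs/N)^{\kappa's}.$$
\end{Prop}

\begin{proof}
We choose constants in the following order. Take $\eps>0$ with
\begin{equation}\label{e:eps}
\kappa(1-3\eps)-2\eps\log_aq\geq\kappa',
\end{equation}
and put $T=\lceil1/\eps\rceil$ and $v=\lceil8/\eps\rceil$. Take $b$ such that, for all large $n$, a random $b$-subset of $[n]$ meets a given set of size at least $\eps_0n$ in fewer than $v$ elements with probability at most $1/2v$. Put
$$\eps_1=\frac{\eps}{100aT},\qquad\eps_2=\frac{\eps}{16q^{a^b}},\qquad\eps_3=\frac{\eps_1\eps_2}{2a^b}.$$
Let $\eps_4$ come from Proposition~\ref{P:stab}, and put $b_1=2b/\eps_4$ and $s_1=\lceil8Ta^bs/\eps_2\rceil$. Finally, take $\delta$ so small that $4T\sqrt\delta\leq\eps$ and $H_q(\sqrt\delta)\,a^{b_1}s_1\leq\eps s$ for all $s$.

Let $j_0=\lceil\log_a12s\rceil$. We may assume $j_0\leq n$, as the bound is otherwise trivial. Put $\Delta=\lfloor(n-j_0)/T\rfloor$ and $j_t=j_0+t\Delta$. Below, $t$ runs over $0,\dots,T-1$. For each bad $\be$ we fix one polynomial $f$.

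\smallskip
\emph{Step 1: the monomials of small rank.} Call $J\subseteq[s]$ \emph{thin} at level $j$ if $|J|\geq\eps_2s$ and its monomials have rank at most $\eps_1|J|$ on a subset of $A^j$ of density at least $1-\eps_2/2$. For $t=T-1,\dots,0$, in this order, let $D_t$ be the union of a maximal family of disjoint sets that are thin at level $j_t$ and avoid $D_{t+1},\dots,D_{T-1}$. Then
$$G_t=[s]\setminus(D_t\cup\dots\cup D_{T-1})$$
contains no set that is thin at level $j_t$. Each family has at most $1/\eps_2$ members, so
\begin{enumerate}
\item[(a)] the monomials of $D_t$ have rank at most $\eps_1s$ on a subset of $A^{j_t}$ of density at least $1/2$.
\end{enumerate}

\smallskip
\emph{Step 2: sampling.} Let $\Sigma_t$ be a sequence of $s_1$ random points of $A^{j_t}$; we count its points with multiplicity. The probabilities that successive points fall outside the closure of the earlier ones are nonincreasing, with sum at most $s$. So the complement of $\cl_\be(\Sigma_t)$ has expected density at most $s/s_1$. By Markov's inequality, with probability at least $1/2$ we have for all $t$
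\begin{equation}\label{e:sample}
\mu(\cl_\be(\Sigma_t))\geq1-\frac{\eps_2}{2a^b},
\end{equation}
and $f$ is nonzero on at most a fraction $4T\delta$ of $\Sigma_t\times A^{n-j_t}$. Hence one choice of the $\Sigma_t$ has these properties for at least half of all bad $\be$. We fix this choice and count only those $\be$.

For $W\subseteq[n]\setminus[j_t]$, let $U_t(W)\subseteq\F_q^s$ be the span of the $x^\be$ with $x\in\Sigma_t\times A^W$. Its dimension is at most $s$. Enlarging $W$ greedily, we find $W_t$ with $|W_t|\leq b_1$ such that adding at most $b$ further coordinates raises the dimension by at most $\eps_4s/2$. Put $U_t=U_t(W_t)$ and $X_t=[n]\setminus([j_t]\cup W_t)$.

For $y\in A^{X_t}$ and $l\in X_t$ let
$$\beta_t=\alpha\,y^\be,\qquad z_l=\big((\sigma(y_l)/y_l)^{e_{il}}\big)_{1\leq i\leq s}.$$
Then $f(x,y^{(l)})=\langle\beta_tz_l,x^\be\rangle$ for $x\in\Sigma_t\times A^{W_t}$. The space $U_t(W_t\cup\{l\})$ contains $y_l^\be(U_t+z_lU_t)$, so
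\begin{enumerate}
\item[(b)] $\rho_{U_t}(z_l)\leq\eps_4s/2$.
\end{enumerate}
If $y$ is random then $y^{(l)}$ is uniform. So for each $l$ the next condition fails with probability at most $4T\sqrt\delta\leq\eps$:
\begin{enumerate}
\item[(c)] $\langle\beta_tz_l,x^\be\rangle$ is nonzero on at most a fraction $\sqrt\delta$ of $\Sigma_t\times A^{W_t}$.
\end{enumerate}
For each $t$ we can therefore fix $y$ and a set $I_t\subseteq\{j_t+1,\dots,j_{t+1}\}$, disjoint from $W_0,\dots,W_{T-1}$, such that (b) and (c) hold for $l\in I_t$ and
$$|I_t|\geq(1-\eps)\Delta-Tb_1.$$

\smallskip
\emph{Step 3: there are few multipliers.} We claim that
\begin{enumerate}
\item[(d)] $|\cZ(U_t,\beta_t,G_t)|<q^{\eps s}$.
\end{enumerate}
Suppose not. Write $j=j_t$, take the vectors $\gamma$ given by Proposition~\ref{P:stab}, and mark one index in the support of each. By the choice of $b$ there is a $b$-subset $W'\subseteq[n]$ such that, for at least half of the $\gamma$, the marked exponent differs from each other exponent of the support in at least $v$ coordinates of $W'$. For each of these $\gamma$, Lemma~\ref{L:isolate} gives a functional isolating the marked monomial. There are only $q^{a^b}$ functionals, so a single functional $h$ serves at least $\eps_2s$ vectors. Let $J\subseteq G_t$ be the set of their marked indices.

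Put $W''=W'\setminus([j]\cup W_t)$, fix $u\in A^{W''}$, and consider the functions
$$f_\gamma(x)=\langle\gamma/u^\be,x^\be\rangle,\qquad x\in A^j\times A^{W_t\cup W''}.$$
The space $u^\be U_t$ has codimension at most $\eps_4s/2$ in $U_t(W_t\cup W'')$. So the $f_\gamma$ have rank at most $2\eps_3s$ on $\Sigma_t\times A^{W_t\cup W''}$, and hence on $\cl_\be(\Sigma_t)\times A^{W_t\cup W''}$.

Let $Y\subseteq A^j$ consist of the points that stay in $\cl_\be(\Sigma_t)$ under all changes of the coordinates in $W'\cap[j]$. By \eqref{e:sample}, $\mu(Y)\geq1-\eps_2/2$. Apply $h$ to the $f_\gamma$ in the variables of $W'$, and fix the variables of $W_t\setminus W'$. We see that the monomials of $J$, with only the variables of $[j]\setminus W'$ kept, have rank at most $2\eps_3s$ on $Y$. Restoring the variables of $W'\cap[j]$ multiplies the rank by at most $a^b$. Since $2a^b\eps_3s\leq\eps_1|J|$, the set $J$ is thin at level $j_t$. This contradicts Step 1.

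\smallskip
\emph{Step 4: counting.} The sets $D_t,W_t,I_t$, the points $y$ and the vectors $\beta_t$ can be chosen in $N^{O(1)}2^{O(s)}$ ways. We fix them and bound the probability that a random $\be$ satisfies (a)--(d).

First reveal all entries $e_{il}$ except those with $l\in I_t$ and $i\in G_t$ for some $t$. This decides (a), because $D_{t'}$ meets $G_t$ only when $t>t'$. The sets $D_t$ are disjoint. So by Proposition~\ref{P:rank} with $\zeta=1/2$, condition (a) has probability at most
$$8^s\prod_ta^{-\kappa t\Delta(|D_t|-\eps s/T)}.$$

Reveal the other entries in increasing order of $l$. When we reach $l\in I_t$, we know $U_t$, whether (d) holds, and the entries of $z_l$ outside $G_t$. By the choice of $\delta$, there are at most $q^{\eps s}$ possibilities for the function in (c). Two values of $z_l$ that satisfy (b) and give the same function differ by an element of $\cZ(U_t,\beta_t,G_t)$. So, given (d), at most $q^{2\eps s}$ values of $z_l$ are allowed. By Definition~\ref{D:index}(2), each has probability at most $a^{-\kappa|G_t|}$.

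Every $i\in[s]$ contributes at least $T-1$ to $\sum_t(t|D_t|+|G_t|)$. Multiplying the estimates and using \eqref{e:eps}, we bound the probability by
$$2^{O(s)}\,q^{2\eps T\Delta s}\,a^{-\kappa(T-1-2\eps T)\Delta s}\leq2^{O(s)}a^{-\kappa'T\Delta s}.$$
Since $T\Delta\geq n-j_0-T$, the proposition follows.
\end{proof}

\begin{Th}\label{T:good}
Suppose $A$ has index $\kappa>1$, and let $0<R<1$. There is $\delta>0$ such that for every large $n$ some $E\subseteq K^n$ satisfies
$$\dim\cC_E\geq RN\qquad\text{and}\qquad d(\cC_E)\geq\delta N.$$
\end{Th}

\begin{proof}
Fix $R<R_1<R_2<1$ and draw $k=\lceil2N/(1-R_2)\rceil$ random exponents. By \eqref{e:flat}, each raises the rank with probability at least $1-R_2$ until the rank reaches $R_2N$. So it does reach $R_2N$ with probability $1-o(1)$.

Two random exponents fail to differ at a given coordinate with probability at most $a^{-\kappa}$. Choose $0<\eps_0<1/2$ with $2^{H_2(\eps_0)}a^{-\kappa(1-\eps_0)}<1/a$. Then, with probability $1-o(1)$, only $o(N)$ pairs differ in fewer than $\eps_0n$ coordinates.

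Apply Proposition~\ref{P:sparse} with some $1<\kappa'<\kappa$. For a small constant $\eta>0$ and a large constant $s_0$, the expected number of bad subsequences with $s_0\leq s\leq\eta N$ terms is at most
$$\sum_s\binom ksN^C(Cs/N)^{\kappa's}\leq N^C\sum_s(s/N)^{(\kappa'-1)s/2}=o(1).$$
Fix an outcome with all three properties. Remove one member of each close pair, and from the rest select $E'$ whose monomials are linearly independent, with $|E'|\geq R_1N$. Lemma~\ref{L:isolate} handles polynomials with fewer than $s_0$ terms. So for all small $\delta$, every nonzero word of $\cC_{E'}$ of weight at most $\delta N$ involves more than $\eta N$ monomials.

Delete each element of $E'$ with probability $p>0$, where $(1-p)R_1>R$, and call the result $E$. Then $|E|\geq RN$ with probability $1-o(1)$. The expected number of surviving nonzero words of weight at most $\delta N$ is at most $q^{H_q(\delta)N}(1-p)^{\eta N}$. For small $\delta$ this tends to zero.
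\end{proof}

\subsection{The Gilbert--Varshamov bound}

For large fields we need an estimate that is weaker than Proposition~\ref{P:sparse} in the exponent but allows any positive fraction of zeroes.

\begin{Prop}\label{P:sparse2}
Let $0<\theta<1$. There are $c,C>0$, depending only on $a$ and $\theta$, with the following property. Suppose $\omega\leq\min(1/a,\theta^2/16)$ and put $\kappa=\log_a(1/\omega)$. For $s\geq1$ and random $e_i\in K^n$, $\alpha_i\in\F_q^*$, the polynomial $f=\sum_{i=1}^s\alpha_ix^{e_i}$ has at least $\theta N$ zeroes on $A^n$ with probability
$$P_s\leq2N\,C^s(Cs/N)^{c\kappa s}.$$
\end{Prop}

\begin{proof}
Put $\zeta=\theta/4$, $\lambda=25a/\zeta^2$, $r=s/2\lambda$, $c=\zeta/2\lambda$ and $j_0=\lceil\log_a(6s/\zeta)\rceil$. Call level $j$ \emph{rich} if the monomials have rank greater than $r$ on every subset of $A^j$ of density at least $\zeta$. By Propositions~\ref{P:omega} and~\ref{P:rank}, level $j$ fails to be rich with probability at most $(4/\zeta)^s\omega^{cs(j-j_0)}$. For $j<j_0$ this bound is trivial.

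Fix the first $j$ entries of all exponents, and suppose level $j$ is rich. Call $\beta\in\F_q^s$ \emph{light} if $\langle\beta,x^\be\rangle$ vanishes on at least a fraction $2\zeta$ of $A^j$. Let $r'=\lfloor r\rfloor+1$. The closure of fewer than $r'$ points has density below $\zeta$. So, for a light $\beta$, with probability at least $\zeta^{r'}$ a sequence of $r'$ random points consists of zeroes whose vectors $x^\be$ are independent.

Now let $\beta$ have independent entries, none of which takes any value with probability above $\omega$. It satisfies $r'$ given independent linear equations with probability at most $\omega^{r'}$. Hence it is light with probability at most $(\omega/\zeta)^{r'}\leq p:=\omega^{r/2}$.

For $y\in A^{[n]\setminus[j]}$, let $B(y)$ be the number of $l>j$ for which $\alpha\,(y^{(l)})^\be$ is light. Fix $y$. The vector $\alpha y^\be$ is independent of the unrevealed entries of $\be$. Given its value, the vectors $\alpha\,(y^{(l)})^\be$ are independent and of the kind just considered. Thus $\E\,p^{-B(y)}\leq2^{n-j}$.

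If $f$ has at least $\theta N$ zeroes, then $\alpha y^\be$ is light for at least a fraction $2\zeta$ of all $y$. By convexity, the average of $p^{-B(y)}$ over $y$ is then at least $p^{-2\zeta(n-j)}$. So this event has conditional probability at most $2^{n-j}\omega^{cs(n-j)}$.

We sum over the first rich level and add the probability that there is none. This gives $P_s\leq2^{n+1}(4/\zeta)^s\omega^{cs(n-1-j_0)}$, so we may take $C=6a^2/\zeta$.
\end{proof}

For $h\in\F_q^{A^n}$ put $\hat h(e)=\sum_xh(x)x^e$. Let $\nu(h)$ be the density of the set of $e\in K^n$ with $\hat h(e)\neq0$. The next proposition shows that $\nu(h)$ is seldom far from one.

\begin{Prop}\label{P:few}
Suppose $\omega\leq1/a$. Then $\nu(h)\geq(1-\omega)^n$ for $h\neq0$, and for $0<\nu<1$
$$\ln\big|\{h\mid\nu(h)\leq\nu\}\big|\leq N\nu^{1/(4a\omega)}\Big(\ln q+2\ln\frac1{\nu^{1/4}-\nu^{1/2}}\Big).$$
\end{Prop}

\begin{proof}
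The first claim follows by induction from the definition of $\omega$. For a subspace $H$, let $\nu(H)$ be the density of the set of $e$ with $\hat h(e)\neq0$ for some $h\in H$. We first prove that
\begin{equation}\label{e:support}
\nu(H)\geq(\dim H/N)^{a\omega}.
\end{equation}
This is clear for $n=0$ or $H=0$. Otherwise slice $A^n$ by the last coordinate, and let $H_i$ consist of the $i$-th slices of those $h\in H$ whose earlier slices vanish. Then $\sum\dim H_i=\dim H$. An element with a single nonzero slice has a transform whose vanishing does not depend on the last entry of $e$. Therefore
$$\nu(H)\geq(1-\omega)\max_i\nu(H_i)+\omega\,\nu(H_a).$$
Let $\rho$ and $\xi\rho$ be the largest and the smallest of the numbers $\dim H_i/a^{n-1}$. By induction and concavity,
$$\nu(H)\geq\rho^{a\omega}(1-\omega+\omega\xi)\geq\rho^{a\omega}\Big(1-\frac{1-\xi}a\Big)^{a\omega}\geq(\dim H/N)^{a\omega}.$$

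Let $b$ be the largest integer with $(1-\omega)^b\geq\nu^{1/2}$. If $b\geq n$, only $h=0$ is counted. Otherwise put $N'=a^{n-b}$. Since $1-\omega\geq4^{-\omega}$, we have $N'\leq2\nu^{1/(4\omega)}N$. Suppose $\nu(h)\leq\nu$, and let $H\subseteq\F_q^{A^{n-b}}$ be spanned by the $a^b$ slices of $h$. Then $(1-\omega)^b\nu(H)\leq\nu(h)$, so $\nu(H)\leq\nu^{1/2}$.

Draw $N'$ random exponents in $K^{n-b}$, and let $V$ be the space of functions whose transforms vanish at those drawn so far. While $H\subseteq V$ and $\nu(V)>\nu^{1/4}$, the next exponent lowers $\dim V$ and keeps $H\subseteq V$ with probability at least $\nu^{1/4}-\nu^{1/2}$. Afterwards it keeps $H\subseteq V$ with at least the same probability. So, with probability at least $(\nu^{1/4}-\nu^{1/2})^{N'}$, the final space satisfies $H\subseteq V$ and $\nu(V)\leq\nu^{1/4}$. By \eqref{e:support}, such a space contains all slices of at most $q^{N\nu^{1/(4a\omega)}}$ functions $h$. Double counting gives the bound.
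\end{proof}

\begin{Th}\label{T:GV}
Given $a\geq2$, $M\geq1$ and $0<R<1$, there is $q_0$ with the following property. Fix $q\geq q_0$ and $A\subseteq\F_q^*$ with $|A|=a$ and $\omega(A)\leq M/q$. Let $0<\delta,\delta'<1-1/q$ satisfy
$$H_q(\delta)<1-R,\qquad H_q(\delta')<R.$$
If $E$ consists of $k=\lfloor RN\rfloor$ random exponents then, with probability tending to one as $n\to\infty$,
$$\dim\cC_E=k,\qquad d(\cC_E)>\delta N,\qquad d(\cC_E^\perp)>\delta'N.$$
\end{Th}

\begin{proof}
Apply Proposition~\ref{P:sparse2} with $\theta=R/2$. Since $\kappa\geq\log_a(q/M)$, there is $0<\eta<R/4$, independent of $q$, such that for large $q$
\begin{equation}\label{e:Ps}
q^sP_s\leq2N\big(s/(qN)\big)^{3s},\qquad1\leq s\leq2\eta N.
\end{equation}
Using $\binom ks\leq(3N/s)^s$ we also have
\begin{equation}\label{e:sum}
2N\sum_{1\leq s\leq\eta N}\binom ks\big(2s/(qN)\big)^{3s}=O(1/N).
\end{equation}
So, with probability $1-o(1)$, no nontrivial combination of at most $\eta N$ of our monomials has $\theta N$ or more zeroes.

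Put $\pi(h)=1-\nu(h)$ and $\phi(h)=q\pi(h)-1$. Call $h$ \emph{ordinary} if $\pi(h)\leq q^{-1+\eta/2}$, and \emph{exceptional} otherwise. For $\nu\leq1-q^{-1+\eta/2}$ and large $q$, the bound in Proposition~\ref{P:few} is at most
$$6N\nu^{1/(4a\omega)-1}\ln q\leq6N\nu\,\exp\big(-q^{\eta/2}/(8aM)\big)\ln q\leq k\nu/4.$$
List the exceptional functions $h_1=0,h_2,\dots$ by increasing $\nu$. Then $\ln i\leq k\nu(h_i)/4$, so $\pi(h_i)^k\leq i^{-2}\exp(-k\nu(h_i)/2)$. Since $k(1-\omega)^n\to\infty$,
\begin{equation}\label{e:exc}
\sum_{h\neq0\text{ exceptional}}\pi(h)^k=o(1).
\end{equation}

Now let $\mu(Y)\geq\theta$, and let $\E_Y$ denote the average over all $h$ supported in $Y$. By the orthogonality of additive characters,
\begin{equation}\label{e:fourier}
\sum_{\alpha\in(\F_q^*)^s}\Pr\Big[\sum_{i=1}^s\alpha_ix^{e_i}\text{ vanishes on }Y\Big]=\E_Y\,\phi^s.
\end{equation}
The left side is at most $q^sP_s$. We apply \eqref{e:Ps} and Markov's inequality with an even $s$ between $\eta N$ and $2\eta N$. For large $n$, this shows that $|\phi(h)|\geq1/q$ for at most a fraction $q^{-\eta N}$ of the $h$ supported in $Y$. An ordinary $h$ has $|\phi(h)|\leq q^{\eta/2}$. Hence, for large $q$,
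\begin{equation}\label{e:dense}
\sum_{s>\eta N}\binom ks\E_Y\big(|\phi|^s1_{\rm ordinary}\big)\leq2^N\big(q^{-\eta N}+q^{-\eta N/2}\big)\leq4^{-N}.
\end{equation}
For $1\leq s\leq\eta N$, comparison with the moment of even order $s$ or $s+1$ gives $\E_Y|\phi|^s\leq2N(2s/(qN))^{3s}$. With \eqref{e:sum} and \eqref{e:dense} this yields
\begin{equation}\label{e:all}
\E_Y\big((1+|\phi|)^k1_{\rm ordinary}\big)\leq2.
\end{equation}

To pass from supports to weights, let $m\leq(1-1/q)N$ and $t=\lfloor mq/(q-1)\rfloor$. A set of size at most $m$ lies in at least $\binom{N-m}{t-m}$ sets of size $t$. Also $\binom tm(q-1)^m$ is the largest term in the binomial expansion of $q^t$. Therefore
\begin{equation}\label{e:mode}
q^t\binom Nt\Big/\binom{N-m}{t-m}=q^t\binom Nm\Big/\binom tm\leq(N+1)\,q^{H_q(m/N)N}.
\end{equation}

For the code itself take $m=\lfloor\delta N\rfloor$. Concavity of $H_q$ gives $t\leq(1-R)N$. Thus combinations of at most $\eta N$ monomials have already been dealt with. Let $|Y|=N-t$. By \eqref{e:exc}, \eqref{e:fourier} and \eqref{e:dense}, the expected number of combinations of more than $\eta N$ monomials that vanish on $Y$ is at most
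$$4^{-N}+q^{-|Y|}\sum_{h\text{ exceptional}}(q\pi(h))^k\leq4^{-N}+2q^{k-N+t}.$$
By \eqref{e:mode}, the expected number of such combinations of weight at most $m$ is at most $2^{-N}+2(N+1)q^{(R-1+H_q(\delta))N}=o(1)$. Weight zero is included, so this proves the first two claims.

For the dual code we may increase $\delta'$ so that $\delta'\geq\theta$, since $H_q(\theta)<R$ for large $q$. Take $m=\lfloor\delta'N\rfloor$ and $|Y|=t$. A function $h$ lies in $\cC_E^\perp$ with probability $\pi(h)^k$. By \eqref{e:all}, the expected number of ordinary dual words supported in $Y$ is at most $2q^{t-k}$. By \eqref{e:mode} and \eqref{e:exc}, the expected number of nonzero dual words of weight at most $m$ is at most $2(N+1)q^{H_q(\delta')N-k}+o(1)=o(1)$.
\end{proof}

\section{Application}\label{S:app}

We now check the hypotheses for specific grids. We say that $A$ \emph{carries good codes of every rate} if the conclusion of Theorem~\ref{T:good} holds for all $0<R<1$.

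\begin{Th}\label{T:grids}
Each of the following sets carries good codes of every rate:
\begin{enumerate}
\item $A=\Gamma\setminus\{1\}$, where $\Gamma\subseteq\F_q^*$ is a subgroup of odd prime order;
\item $A=\{1,g,\dots,g^{a-1}\}$, where $g$ generates $\F_q^*$ and $a$ is a power of two with $2\leq a\leq(q-1)/2$;
\item any $A$ with $\omega(A)<1/a$.
\end{enumerate}
\end{Th}

\begin{proof}
We show that $A$ has an index greater than one. In case (3) this is Proposition~\ref{P:omega}.

In case (1) let $\ell=a+1$ be the order of $\Gamma$, and put $\kappa=\log_a\ell$. Let $L$ consist of $r\leq a$ exponents that are distinct modulo $\ell$. For each $g\in A$, the Vandermonde determinant shows that $L$ has rank $r$ on $\{g,g^2,\dots,g^r\}$. Each $g^i$ runs over $A$ when $g$ does. Averaging over $g$, we see that $L$ is balanced. If $F$ meets $r$ residue classes modulo $\ell$, then $a\mu(F)^{1/\kappa}\leq r^{1/\kappa}\leq\min(r,a)$. So nested sets of representatives satisfy Definition~\ref{D:index}(1). All ratios of distinct elements of $A$ have order $\ell=a^\kappa$.

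In case (2), any $r$ distinct exponents with $r\mid a$ form a balanced set. Indeed, $A$ splits into runs of $r$ consecutive powers of $g$, and each run gives a Vandermonde matrix. Choose nested sets $L_i\subseteq F_i$ whose size, for nonempty $F_i$, is the largest power of two not exceeding $\min(a,|F_i|)$. If $0<\mu(F_i)<1$, then $|L_i|/a>\mu(F_i)$, because $q-1\geq2a$. There are finitely many sets, so Definition~\ref{D:index}(1) holds for all $\kappa$ close enough to one. For $\sigma$ we swap $g^{2i}$ with $g^{2i+1}$; the ratios have order $q-1>a$.
\end{proof}

Case (1) includes $A=\F_q\setminus\{0,1\}$ when $q-1$ is an odd prime. Case (2) gives, for every $q\geq5$, a set with more than $(q-1)/4$ elements. Here are some further consequences.

\begin{Cor}\label{C:two}
A two-point set $\{x,y\}\subseteq\F_q^*$ carries a good family if and only if $y\neq-x$. In that case it carries good codes of every rate. Such a set exists for every $q\geq4$.
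\end{Cor}

\begin{proof}
Here $1/\omega$ is the order of $y/x$. If it is at least three, Theorem~\ref{T:grids}(3) applies. If it is two, the set is a coset and Proposition~\ref{P:coset} below applies.
\end{proof}

\begin{Cor}\label{C:order}
For every $a\geq 2$ there is $D$ such that $A$ carries good codes of every rate whenever $|A|=a$ and all ratios of distinct elements of $A$ have order greater than $D$.
\end{Cor}

\begin{proof}
By Szemer\'edi's theorem \cite{Sz} there is $D$ such that every subset of $[D]$ of density at least $1/a$ contains an $a$-term arithmetic progression. Suppose $\sum h(x)x^e$ vanishes for at least a fraction $1/a$ of all $e$ modulo $q-1$. Then it vanishes on such a progression with difference $1\leq d\leq D$. The elements $x^d$, $x\in A$, are distinct, so $h=0$. Thus $\omega<1/a$.
\end{proof}

\begin{Cor}\label{C:GV}
Fix $a\geq 2$ and $0<R<1$. For every sufficiently large $q$ and every generator $g$ of $\F_q^*$, random codes $\cC_E$ of rate $R$ on $\{1,g,\dots,g^{a-1}\}^n$, and their duals, attain the Gilbert--Varshamov bound as $n\to\infty$.
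\end{Cor}

\begin{proof}
The sum $\sum h(x)x^e$ is a polynomial in $g^e$ of degree less than $a$. So $\omega\leq(a-1)/(q-1)\leq a/q$, and Theorem~\ref{T:GV} applies.
\end{proof}

The sets $E$ need not be convex in $\Z^n$, but they come from lattice polytopes of proportional dimension.

\begin{Cor}\label{C:polytope}
Let $q\geq4$, $0<R<1$ and $m=\lceil\log_2(q-1)\rceil$. There are a two-point set $S_0\subseteq(\F_q^*)^m$ and lattice polytopes $P_n\subseteq[0,1]^{mn}$ such that the codes $\cC(X_{P_n},L_{P_n},S_0^n)$, for large $n$, form a good family of rate at least $R$.
\end{Cor}

\begin{proof}
Take $A$ and $E$ from Corollary~\ref{C:two}, and put $S_0=\{(x,x^2,\dots,x^{2^{m-1}})\mid x\in A\}$. Write each entry of each $e\in E$ in binary, and let $P_n$ be the convex hull of the resulting points of $\{0,1\}^{mn}$. These are the only lattice points of $P_n$, and their monomials span $\cC_E$ on $S_0^n$.
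\end{proof}

The same substitution applies to all the other codes in this paper.

\section{A note on Parameters}\label{S:param}

Some condition on $A$ is necessary. The obstruction found in \cite{DHJM, BMSSX} for the torus is present on every subgroup, whether or not the exponents form a polytope. We include the short argument.

\begin{Prop}\label{P:coset}
If $A$ is a coset of a subgroup of $\F_q^*$ and $\dim\cC_E\geq RN$ for a fixed $R>0$, then $d(\cC_E)/N\to0$ as $n\to\infty$.
\end{Prop}

\begin{proof}
After scaling the variables, $A$ is a subgroup and $E=E_0$ is a subset of $(\Z/a\Z)^n$ of density at least $R$. Fix $t$. For large $n$, averaging gives $u_1,\dots,u_t$, each outside the subgroup generated by the earlier ones, such that $E_i=E_{i-1}\cap(E_{i-1}-u_i)$ has density at least half the square of the density of $E_{i-1}$. For $e\in E_t$ and $\lambda_i\in A$, the polynomial $x^e\prod_{i=1}^t(x^{u_i}-\lambda_i)$ lies in $\cC_E$. It is nonzero on $A^n$, as its $2^t$ terms are distinct characters. Choose $\lambda_i$ to be the most frequent value of $x^{u_i}$ on the support of the product of the earlier factors. The weight is then at most $(1-1/a)^tN$.
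\end{proof}

Thus the question of \cite{SoSo} has a negative answer on the full torus, and our positive answer depends on changing the grid. We do not know whether cosets are the only sets that carry no good family.

Both main theorems are existence results, and we have no explicit sets $E$ and no decoding algorithm. The constant $\delta$ in Theorem~\ref{T:good} is very small. In Theorem~\ref{T:GV} the bound $q_0$ must depend on $R$. Indeed, any two independent monomials have a nonzero combination of weight at most $(1-\frac1{q-1})N$, which is below the Gilbert--Varshamov distance when $q$ is fixed and $R$ is small.

\section{Examples}\label{S:ex}

\begin{Ex}
Let $q=8$. Codes spanned by monomials on the torus have length $7^n$ and form no good family. On $(\F_8\setminus\{0,1\})^n$ the length is $6^n$, the index is $\log_67$, and there are good families of every rate. Boxes do not produce them. The box $\prod[0,a_i]$, with $a_i\leq5$, gives a product of Reed--Solomon codes, for which the rate times the relative distance is
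$$\prod_{i=1}^n\frac{(a_i+1)(6-a_i)}{36}\leq3^{-n}.$$
\end{Ex}

\begin{Ex}
Let $q=5$. The grids $\{1,4\}^n$ and $\{1,2\}^n$ both have $2^n$ points and are affinely equivalent. By Corollary~\ref{C:two}, the first carries no good family and the second carries good codes of every rate. The smallest case that we leave open is $A=\{2,3,4\}$. Here the pair of exponents $\{0,2\}$ is not balanced, so Definition~\ref{D:index}(1) fails.
\end{Ex}

\begin{Ex}
Let $A=\{1,g\}$, where $g$ generates $\F_q^*$. Then $\hat h(e)$ is a multilinear polynomial in the coordinates of the torus point $(g^{e_1},\dots,g^{e_n})$, and the weight of $h$ is its number of terms. So the dual part of Theorem~\ref{T:GV} has the following meaning. Let $q$ be fixed and large in terms of $R$, and let $\delta'<1-1/q$ satisfy $H_q(\delta')<R$. With probability $1-o(1)$, no nonzero multilinear polynomial with at most $\delta'2^n$ terms vanishes at all of $\lfloor R2^n\rfloor$ random points of $(\F_q^*)^n$.
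\end{Ex}

\end{document}
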